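# The principal alternative for Orlicz spaces without symmetry, convexity or a norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musil, Pick and Takáč decided when a rearrangement-invariant Banach function space has a smallest Orlicz superspace or a largest Orlicz subspace. We solve both problems for every complete metrizable space continuously embedded in $L^0$, and for general Calderón–Lozanovskii scales. We find exactly the measure spaces on which the Orlicz criterion is valid. We also compute, isometrically, the intersection and the union that replace the optimal spaces when these do not exist. As an application, there is no largest Orlicz space on which the dyadic partial sums of Fourier series converge almost everywhere.

## 1. Previously known results

The most general result known to me is the *principal alternative*.

**Theorem A** (Musil–Pick–Takáč [MPT]). *Let $Z$ be a rearrangement-invariant (r.i.) Banach function space, with the Fatou property, over a nonatomic σ-finite measure space. Let $L(Z)$ be the Orlicz space with the same fundamental function. A smallest Orlicz space containing $Z$ exists iff $Z\subset L(Z)$. A largest Orlicz space contained in $Z$ exists iff $L(Z)\subset Z$. In either case the optimal space is $L(Z)$.*

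Its proof places $Z$ between a Lorentz and a Marcinkiewicz space, which requires both symmetry and the triangle inequality. Beránek [B] applies it in the same setting. For related work on sequence spaces see [K]; I claim no novelty for r.i. Banach sequence spaces.

In [MPT], a space is called *sub-diagonal* if it is the union of its Orlicz subspaces, and *super-diagonal* if it is the intersection of its Orlicz superspaces. Sufficient conditions are given there. Earlier, Montgomery-Smith and Semenov [MS, §6], following Kalton, represented r.i. norms satisfying certain mixing inequalities ($D$- and $D^*$-convexity) as suprema or infima of Orlicz norms, up to equivalence.

## 2. New results

### Setting

Let $(R,\mu)$ be any nonzero σ-finite measure space. Give $L^0$ the topology of convergence in measure on sets of finite measure.

A *function space* is a nonzero linear space $Z\subset L^0$ with a complete metrizable vector topology for which the inclusion is continuous. It need not be a lattice, r.i., locally convex or locally bounded. By the closed graph theorem, inclusions between function spaces are continuous. "Neighbourhood" means balanced neighbourhood of $0$.

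A *Fatou lattice* is a quasi-Banach function space $E$ that contains an a.e. positive function and satisfies:

- $|f|\le|g|$ implies $\|f\|_E\le\|g\|_E$;
- $0\le f_n\uparrow f$ implies $\|f_n\|_E\uparrow\|f\|_E$.

Here $\|f\|_E=\infty$ for $f\notin E$. If $\kappa$ is the quasi-triangle constant, then
$$\Big\|\sum_{n\ge1}|f_n|\Big\|_E\le\sum_{n\ge1}\kappa^n\|f_n\|_E.\tag{1}$$

A *Young function* is a convex, left-continuous $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. Put
$$\rho_A(f)=\|A(|f|)\|_E,\qquad \|f\|_A=\inf\{\lambda>0:\rho_A(f/\lambda)\le1\}.$$
The Calderón–Lozanovskii space $E_A=\{f:\|f\|_A<\infty\}$ is a Fatou lattice with unit ball $\{\rho_A\le1\}$. For $E=L^1$ it is the Orlicz space $L^A$.

Set $A^{-1}(u)=\sup\{t:A(t)\le u\}$ and $\varphi_A(r)=1/A^{-1}(1/r)$. The function $\varphi_A$ is *quasiconcave*: it is positive, finite and nondecreasing on $(0,\infty)$, and $\varphi_A(r)/r$ is nonincreasing. Conversely, for quasiconcave $\varphi$ put
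$$A_\varphi(t)=\sup_{r>0}\frac{(\varphi(r)t-1)_+}{r},\qquad E[\varphi]=E_{A_\varphi}.$$
We write $L[\varphi]$ when $E=L^1$.

Let $V$ be the set of finite positive values of $\|\chi_S\|_E$. We use the following gap condition.

**(G)** There is $\gamma\ge1$ such that $[r/\gamma,\gamma r]$ meets $V$ whenever $\inf V<r<\sup V$.

It holds for $E=L^p$, $0<p<\infty$, and for $E=L^{1,\infty}$, over nonatomic or counting measures. These choices give convex, nonconvex and weak Orlicz spaces. It also holds for Lorentz and Morrey spaces on $\mathbb R^n$, which give Orlicz–Lorentz and Orlicz–Morrey spaces.

We replace the fundamental function by two functions. Put
$$k_r(f)=\inf_{s>0}\Big(s+\frac{\|(|f|-s)_+\|_E}{r}\Big),\qquad D_r=\{f:|f|\le1,\ \|f\|_E\le r\}.$$
For $E=L^1$ one has $k_r(f)=f^{**}(r)=\frac1r\int_0^rf^*$. For a neighbourhood $U$ in $Z$, define
$$\varphi_U^-(r)=\Big(\sup_{f\in U}k_r(f)\Big)^{-1},\qquad \varphi_U^+(r)=\inf\{\lambda>0:D_r\subset\lambda U\}.$$

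### The general alternative

**Theorem 1.** *Let $E$ be a Fatou lattice satisfying (G), and let $Z$ be any function space.*

*(i) Suppose some $E_A$ contains $Z$. Then $\varphi_U^-$ is quasiconcave for all sufficiently small $U$. A smallest $E_A\supset Z$ exists iff $E[\varphi_U^-]$ is the same space for all sufficiently small $U$ and contains $Z$. That space is then the smallest one.*

*(ii) Suppose $Z$ contains some $E_A$. Then $\varphi_U^+$ is quasiconcave for all sufficiently small $U$. A largest $E_A\subset Z$ exists iff $E[\varphi_U^+]\subset Z$ for some $U$ with $\varphi_U^+$ quasiconcave. That space is then the largest one.*

*(iii) If there is no largest space in (ii), then any countably many spaces $E_{A_n}\subset Z$ are strictly contained in a single $E_B\subset Z$. For quasi-Banach $Z$, the corresponding statement holds in (i).*

If $Z$ is quasi-Banach, all bounded neighbourhoods give equivalent functions. We then use the unit ball and write $\varphi_Z^\pm$. The two criteria become
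$$Z\subset E[\varphi_Z^-]\qquad\text{and}\qquad E[\varphi_Z^+]\subset Z.$$

In the setting of Theorem A, both $\varphi_Z^\pm$ equal the fundamental function $\varphi_Z$ on $V$. Indeed, $\varphi_Z(r)f^{**}(r)\le\|f\|_Z$ for all $f$, and $\|f\|_Z\le\varphi_Z(r)$ for $f\in D_r$, with equality for indicators of sets of measure $r$ [BS, Ch. 2]. Thus Theorem 1 contains Theorem A.

Both the gap condition and the modified fundamental function are needed.

**Theorem 2.** *Let $E=L^1$.*

*(a) If (G) fails, then both criteria in Theorem 1 fail for $Z=L^2$. Thus each criterion is valid on $(R,\mu)$ exactly when (G) holds.*

*(b) There is an r.i. Fatou lattice on $(0,1)$ with the fundamental function of $L\log L$ whose smallest Orlicz superspace is $L^1$. Thus Theorem A, read verbatim, is false for quasi-norms.*

### What replaces a missing optimal space

Let $E=L^1$, without assuming (G). Put $P_f(s)=\int(|f|-s)_+\,d\mu$ for $s>0$. Below, $\sum\theta_iP_{g_i}$ denotes a finite convex combination with all $\theta_i>0$. Simple functions have supports of finite measure. Define
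$$M_Y(f)=\sup_{h\text{ simple},\ |h|\le|f|}\ \inf\Big\{\max_i\|g_i\|_Y:\ P_h\le\sum\theta_iP_{g_i}\Big\},$$
$$m_X(f)=\sup\Big\{\min_i\|g_i\|_X:\ \sum\theta_iP_{g_i}\le P_f\Big\}.$$

**Theorem 3.** *(a) Let $Y$ be a quasi-Banach function space contained in some Orlicz space. Then*
$$M_Y(f)=\sup\{\|f\|_A:\ \|\cdot\|_A\le\|\cdot\|_Y\},\qquad \bigcap_{L^A\supset Y}L^A=\{M_Y<\infty\}.$$

*(b) Let $X$ be a Fatou lattice containing some Orlicz space. Then*
$$m_X(f)=\min\{\|f\|_A:\ \|\cdot\|_X\le\|\cdot\|_A\},\qquad \bigcup_{L^A\subset X}L^A=\{m_X<\infty\}.$$

*(c) A function $f\in L^1+L^\infty$ lies in this union iff every measurable $F$ on $(0,1)\times R$ with $F^{**}\le f^{**}$ satisfies $F(\omega,\cdot)\in X$ for a.e. $\omega$.*

The separation method in the proof goes back to Kalton and [MS]. Here no symmetry or mixing inequality is assumed, and no constant is lost.

Sections 5–7 contain applications: a characterization of uniform sub-diagonality, an alternative for a.e. convergence, and a boundedness criterion for the Laplace transform that was left open in [MPT].

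## 3. Proof of Theorem 1

**Lemma 1.** *Let $\varphi,\psi$ be quasiconcave.*

*(a) $A_\varphi$ is a Young function, and $\varphi/2\le\varphi_{A_\varphi}\le\varphi$.*

*(b) $f\in E[\varphi]$ iff $|f|\le\lambda/\varphi(1/h)$ for some $\lambda>0$ and some $h>0$ with $\|h\|_E\le1$. Moreover, $E_A=E[\varphi_A]$.*

*(c) Under (G), $E[\varphi]\subset E[\psi]$ iff $\sup_V\psi/\varphi<\infty$.*

*Proof.* (a) The function $A_\varphi$ is convex, nondecreasing and lower semicontinuous. Quasiconcavity gives $A_\varphi(1/\varphi(s))\le1/s$. Taking $r=s$ in the definition gives $A_\varphi(t)>1/s$ for $t>2/\varphi(s)$.

(b) If $|f|\le\lambda A^{-1}(h)$ and $\|h\|_E\le1$, then $\|f\|_A\le\lambda$. Conversely, let $f\in E_A$. Choose $\lambda$ with $\rho_A(f/\lambda)\le1/(2\kappa)$, and a function $e>0$ with $\|e\|_E\le1/(2\kappa)$. Then $h=A(|f|/\lambda)+e$ satisfies $\|h\|_E\le1$ and
$$|f|\le\lambda A^{-1}(h)=\lambda/\varphi_A(1/h).$$
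Both assertions now follow from (a).

(c) Necessity follows from the continuity of the inclusion and the identity $\|\chi_S\|_A=\varphi_A(\|\chi_S\|_E)$.

For sufficiency, let $a=\inf V$ and $b=\sup V$. Testing on level sets shows that $\|h\|_E\le1$ implies $1/h\ge a$ a.e. If $b<\infty$, the Fatou property gives $\|\chi_R\|_E=b$, so we may take $e=1/(2\kappa b)$ in (b). Hence we may always assume $a\le1/h\le2\kappa b$.

By (G), the values of $1/h$ then lie within a fixed factor of points of $V$. Quasiconcavity gives $\psi(1/h)\le C\varphi(1/h)$, and (b) applies. ∎

The next two lemmas combine countably many Young functions into one. They do not use (G).

**Lemma 2.** *Suppose $\rho_{A_n}\le1$ on a neighbourhood $U$ in $Z$, for every $n\ge1$. Then $B=\sum_n(2\kappa)^{-n}A_n$ is a Young function, $Z\subset E_B$, and*
$$\|\cdot\|_B\ge(2\kappa)^{-n}\|\cdot\|_{A_n},\qquad \varphi_B\ge(2\kappa)^{-n}\varphi_{A_n}.$$

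*Proof.* By (1), $\rho_B\le1$ on $U$. Since $U$ contains a nonzero function, $B$ is finite somewhere on $(0,\infty)$, so it is a Young function. Since $U$ is absorbing, $Z\subset E_B$. The inequalities follow from $B(t)\ge A_n((2\kappa)^{-n}t)$. ∎

Suppose now that $Z$ contains some $E_A$. Fix $S$ with $v=\|\chi_S\|_E\in V$; then $\chi_S\in Z$. Choose a complete F-norm $|\cdot|_Z$ defining the topology, with $|\lambda f|_Z\le|f|_Z$ for $|\lambda|\le1$. Put
$$U_n=\{f\in Z:|f|_Z<2^{-n}|\chi_S|_Z\}.$$

**Lemma 3.** *Suppose the unit ball of $E_{A_n}$ lies in $U_n$, for every $n\ge1$. Then $\psi=\inf_n\varphi_{A_n}$ is quasiconcave, and $E_{A_n}\subset E[\psi]\subset Z$.*

*Proof.* Since $\chi_S\notin U_n$, we have $\varphi_{A_n}(v)>1$. Thus $\psi(v)\ge1$, and $\psi$ is quasiconcave. The first inclusion follows from Lemma 1(b).

Let $f\in E[\psi]$. After scaling $f$, there is $h>0$ with $\|h\|_E\le1$ and
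$$|f|\le\frac1{2\psi(1/h)}=\frac12\sup_nA_n^{-1}(h).$$
The supremum is finite and positive a.e. We can therefore partition $R$, up to a null set, into measurable sets $S_n$ on which $|f|\le A_n^{-1}(h)$.

Then $\rho_{A_n}(f\chi_{S_n})\le1$, so $f\chi_{S_n}\in U_n$. By completeness, $\sum_nf\chi_{S_n}$ converges in $Z$. It converges to $f$ in $L^0$, so $f\in Z$. ∎

**Proof of (i).** Let $u=A^{-1}(1/r)$. Convexity gives $A(t)\ge t/(ru)$ for $t>u$, so $(t-u)_+\le ruA(t)$ for all $t$. Taking $s=u$ in the definition of $k_r$ gives
$$\rho_A(f)\le1\ \Longrightarrow\ k_r(f)\le2/\varphi_A(r).$$
If $Z\subset E_A$, every sufficiently small $U$ lies in the unit ball of $E_A$. Hence $\varphi_U^-\ge\varphi_A/2$.

Also, $k_r(f)>0$ for $f\ne0$, $k_r(f)$ is nonincreasing in $r$, and $rk_r(f)$ is nondecreasing. So $\varphi_U^-$ is quasiconcave, and
$$E[\varphi_U^-]\subset E_A\quad\text{for all sufficiently small }U.\tag{2}$$
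This proves that the criterion is sufficient.

Conversely, let $E_A$ be the smallest space containing $Z$. Fix $U$ as in (2) and write $\varphi=\varphi_U^-$. We must show $E_A\subset E[\varphi]$. If this fails, Lemma 1(c) gives $r_n\in V$ with
$$\varphi(r_n)\ge n(2\kappa)^n\varphi_A(r_n).$$
Define
$$A_n(t)=\frac{\varphi(r_n)}{2r_n}\Big(t-\frac2{\varphi(r_n)}\Big)_+.$$

For $f\in U$ we have $k_{r_n}(f)<2/\varphi(r_n)$. So some $s<2/\varphi(r_n)$ satisfies $\|(|f|-s)_+\|_E\le2r_n/\varphi(r_n)$. Hence $\rho_{A_n}\le1$ on $U$. Moreover, $\varphi_{A_n}(r_n)=\varphi(r_n)/4$.

Lemma 2 yields $E_B\supset Z$ with $\varphi_B(r_n)\ge n\varphi_A(r_n)/4$. Thus $E_A\not\subset E_B$, a contradiction.

**Proof of (ii).** For $f\in D_r$ and $u=A^{-1}(1/r)$, convexity gives $A(u|f|)\le|f|/r$. Thus $\|f\|_A\le\varphi_A(r)$. If $E_A\subset Z$, the unit ball of $E_A$ is bounded in $Z$, so $\varphi_U^+\le C_U\varphi_A$ for every $U$.

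We have $D_r\subset D_s\subset(s/r)D_r$ for $r<s$, and $\varphi_U^+(v)\ge1$ if $\chi_S\notin U$. So $\varphi_U^+$ is quasiconcave for all $U\subset U_1$. Whenever it is quasiconcave, $E_A\subset E[\varphi_U^+]$. This proves that the criterion is sufficient.

Conversely, let $E_A$ be the largest space contained in $Z$. Suppose that $E[\varphi_{U_n}^+]\not\subset E_A$ for every $n$. By Lemma 1(c), choose $r_n\in V$ with $\varphi_A(r_n)\ge n\varphi_{U_n}^+(r_n)$. Put $\lambda_n=2\varphi_{U_n}^+(r_n)$ and
$$A_n(t)=\begin{cases}\lambda_nt/r_n,&t\le1/\lambda_n,\\ \infty,&t>1/\lambda_n.\end{cases}$$
The unit ball of $E_{A_n}$ is $\lambda_n^{-1}D_{r_n}\subset U_n$, and $\varphi_{A_n}(r_n)=\lambda_n$.

Lemma 3 yields $E[\psi]\subset Z$ with $\psi(r_n)\le2\varphi_A(r_n)/n$. Thus $E[\psi]\not\subset E_A$, a contradiction. Hence $E[\varphi_{U_n}^+]\subset E_A\subset Z$ for some $n$.

**Proof of (iii).** Since $E_{A_n}$ is not largest, there is $E_{A_n'}\subset Z$ not contained in it. Enumerate the $A_n$ and $A_n'$ as one sequence. Replacing a Young function $A(t)$ by $A(ct)$ rescales the unit ball without changing the space. So Lemma 3 applies and gives one space inside $Z$ containing all of them. It contains each $E_{A_n}$ strictly.

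For quasi-Banach $Z$ in (i), argue in the same way using Lemma 2, with $U$ the unit ball. ∎

## 4. Proof of Theorem 2

**(a)** The space $L^2$ is its own smallest Orlicz superspace and largest Orlicz subspace. Write $\varphi^\pm=\varphi_{L^2}^\pm$. We show that $L^2\not\subset L[\varphi^-]$ and $L[\varphi^+]\not\subset L^2$.

Since (G) fails, $(0,\infty)\setminus\overline V$ has distinct components $(a_n,b_n)$ with $0<a_n<b_n<\infty$ and $b_n/a_n\ge8n^4$. If $a_m<a_n$, then $8a_m\le a_n$. Hence $\sum_{a_m<a_n}a_m\le a_n/7$.

Choose $S_n$ with $a_n/2\le\mu(S_n)\le a_n$. The sets $T_n=S_n\setminus\bigcup_{a_m<a_n}S_m$ are disjoint, and $a_n/4\le\mu(T_n)\le a_n$. Therefore
$$f=\sum_nn^{-1}a_n^{-1/2}\chi_{T_n}\in L^2.$$

Let $\|g\|_2\le1$ and $s=2b_n^{-1/2}$. Then $\mu\{|g|>s\}<b_n$, so this measure is at most $a_n$. By Cauchy–Schwarz, $P_g(s)\le a_n^{1/2}$. With $r_n=(a_nb_n)^{1/2}$ we get $k_{r_n}(g)\le3b_n^{-1/2}$, and so $\varphi^-(r_n)\ge b_n^{1/2}/3$.

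Thus $A=A_{\varphi^-}$ satisfies
$$A(t)\ge\frac{t}{6a_n^{1/2}}\qquad\text{whenever }b_n^{1/2}t\ge6.$$
For every $\varepsilon>0$, this gives $\int_{T_n}A(\varepsilon f)\ge\varepsilon/(24n)$ for large $n$. Hence $f\notin L^A=L[\varphi^-]$.

Next, $\sup_{h\in D_r}\int|hg|=rg^{**}(r)$, so $\varphi^+(r)=r/\varphi^-(r)$. The complementary function $\tilde A$ satisfies $u\le A^{-1}(u)\tilde A^{-1}(u)\le2u$. Therefore $L[\varphi^+]=L^{\tilde A}$. An inclusion $L^{\tilde A}\subset L^2$ would give $L^2\subset L^A$ by Köthe duality, which we have just excluded.

**(b)** Let $w(t)=1/(t\log(e/t))$, which decreases on $(0,1)$, and put
$$\|f\|_Y=\max\Big\{\|f\|_1,\ \sup_{0<t<1}f^*(t)/w(t)\Big\}.$$
This defines an r.i. Fatou lattice with fundamental function $t\log(e/t)$.

For $0<r\le1$, the function $f_r=w\chi_{(r^2/e,r)}$ satisfies $f_r^*\le w$ and $\|f_r\|_1=\log2$. Hence $\|f_r\|_Y\le1$ and $f_r^{**}(r)=(\log2)/r$. It follows that $r\le\varphi_Y^-(r)\le r/\log2$ on $(0,1]$. So $L[\varphi_Y^-]=L^1\supset Y$, and Theorem 1 applies. ∎

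## 5. Proof of Theorem 3, and diagonality

Call a finite sum $\sum_jc_j(t-s_j)_+$, with $c_j\ge0$ and $s_j>0$, a *hinge sum*. Its modular at $f$ is $\sum_jc_jP_f(s_j)$. Every Young function is an increasing pointwise limit of hinge sums. Consequently
$$\sum\theta_iP_{g_i}\le P_f\ \Longrightarrow\ \sum\theta_i\rho_A(g_i)\le\rho_A(f),\tag{3}$$
and likewise with both inequalities reversed. The functions may be defined on different measure spaces.

Since $P_{\lambda f}(s)=\lambda P_f(s/\lambda)$, both $M_Y$ and $m_X$ are homogeneous.

**(a)** Let $N(f)=\sup\{\|f\|_A:\|\cdot\|_A\le\|\cdot\|_Y\}$. Every Orlicz superspace of $Y$ can be normalized in this way, so $N(f)<\infty$ puts $f$ in the intersection. If $N(f)=\infty$, choose normalized $A_n$ with $\|f\|_{A_n}\ge n2^n$. Lemma 2 then gives $L^B\supset Y$ with $f\notin L^B$.

It remains to prove $N=M_Y$. Since $N$ has the Fatou property, it suffices to show, for simple $h\neq0$, that $N(h)$ equals the infimum in the definition of $M_Y$. The reversed form of (3) shows that $N(h)$ is at most that infimum.

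For the converse, suppose $N(h)<1$, and choose $\tau>1$ with $N(\tau h)\le1$. On $[0,\|h\|_\infty]$, the functions $P_h$ and $P_{\tau h}$ are continuous, and $P_h<P_{\tau h}$. Choose a partition $0=s_0<\dots<s_l=\|h\|_\infty$ with
$$P_h(s_{j-1})<P_{\tau h}(s_j)\qquad(1\le j\le l).$$

Let $K\subset[0,\infty)^l$ consist of the vectors dominated coordinatewise by some $(\sum_i\theta_iP_{g_i}(s_j))_{j=1}^l$ with all $\|g_i\|_Y\le1$. This set is convex, contains $0$, and is stable under decreasing coordinates.

We claim that $p=(P_{\tau h}(s_j))_{j=1}^l$ lies in $\overline K$. Otherwise there is $c$ with $c\cdot x\le1<c\cdot p$ for all $x\in K$. By the stability just noted, we may replace $c$ by its positive part. The corresponding hinge sum $A$ has $\rho_A\le1$ on the unit ball of $Y$, but $\rho_A(\tau h)>1$. This contradicts $N(\tau h)\le1$.

Hence some $Q=\sum\theta_iP_{g_i}$ with $\|g_i\|_Y\le1$ satisfies $Q(s_j)\ge P_h(s_{j-1})$ for every $j$. Both functions are nonincreasing, and $P_h$ vanishes beyond $s_l$. So $Q\ge P_h$, and the infimum is at most $1$.

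**(b)** Suppose $\|\cdot\|_X\le\|\cdot\|_A$ and $\rho_A(f)\le1$. If $\sum\theta_iP_{g_i}\le P_f$, then (3) gives $\rho_A(g_i)\le1$ for some $i$. Thus $m_X\le\|\cdot\|_A$.

Conversely, let $f\ne0$ and $m_X(f)\le1$. We construct $A$ with $\|f\|_A\le1$ and $\|\cdot\|_X\le\|\cdot\|_A$. Let $\mathcal G$ be the set of simple functions $g$ with $\|g\|_X>1$.

Fix $g_1,\dots,g_n\in\mathcal G$. For each probability vector $\theta$ there is $s>0$ with $\sum\theta_iP_{g_i}(s)>P_f(s)$, since $m_X(f)\le1$. By compactness of the simplex, finitely many levels $s_j$ suffice for all $\theta$, and each $P_f(s_j)$ is finite.

Apply the minimax theorem to the matrix $(P_{g_i}(s_j)-P_f(s_j))_{i,j}$. It gives a hinge sum $A$ with $\rho_A(f)<\min_i\rho_A(g_i)$. After multiplying $A$ by a constant,
$$\rho_A(f)\le1\le\rho_A(g_i)\qquad(1\le i\le n).\tag{4}$$

The nondecreasing convex functions $[0,\infty)\to[0,\infty]$ that vanish at $0$ form a compact set under pointwise convergence. For simple $g$, the map $A\mapsto\rho_A(g)$ is continuous on this set. By (4) and the finite intersection property, some member $A_0$ satisfies
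$$\rho_{A_0}(h)\le1\ \text{ for all simple }h\text{ with }|h|\le|f|,\qquad \rho_{A_0}(g)\ge1\ \text{ for all }g\in\mathcal G.$$

Put $A(t)=\sup_{0<\tau<1}A_0(\tau t)$. This function is convex and left-continuous, and $\rho_A(f)\le1$ by monotone convergence. It is a Young function because $f\ne0$ and $\mathcal G\ne\emptyset$.

If $g$ is simple, $\rho_A(g)\le1$ and $0<\tau<1$, then $\rho_{A_0}(\tau^2g)\le\tau<1$. Hence $\tau^2g\notin\mathcal G$, and letting $\tau\to1$ gives $\|g\|_X\le1$. The Fatou property extends this to all $g$ with $\rho_A(g)\le1$.

This proves the formula for $m_X$. The description of the union follows by normalizing $A$.

**(c)** The conditions $F^{**}\le f^{**}$ and $P_F\le P_f$ are equivalent, because
$$rf^{**}(r)=\inf_{s>0}(rs+P_f(s)),\qquad P_f(s)=\sup_{r>0}r(f^{**}(r)-s).$$
If $f\in L^A\subset X$ and $P_F\le P_f$, then (3) gives $\iint A(|F|/\lambda)<\infty$ for some $\lambda$. By Tonelli's theorem, almost every section of $F$ lies in $L^A$.

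If $f$ is not in the union, then $m_X(f)=\infty$. For each $n$, choose $\sum\theta_iP_{g_i}\le P_f$ with all $\|g_i\|_X\ge4^n$. Partition $(0,1)$ into intervals of lengths $\theta_i$, and set $F_n(\omega,\cdot)=|g_i|$ on the $i$-th interval. Then $P_{F_n}\le P_f$.

By convexity, $F=\sum_{n\ge1}2^{-n}F_n$ satisfies $P_F\le P_f$. Every section of $F$ has quasi-norm at least $2^n$ for all $n$, so none lies in $X$. ∎

Following [MPT], an r.i. space $X$ on $(0,1)$ is *uniformly sub-diagonal* if it is the union of the spaces $L^B$ that embed into it almost compactly. This means that $\sup_{\|u\|_B\le1}\|u\chi_S\|_X\to0$ as $|S|\to0$.

**Corollary 4.** *(a) A space $X$ as in Theorem 3(b) is sub-diagonal iff $m_X\le C\|\cdot\|_X$ for some $C$.*

*(b) An r.i. Banach function space on $(0,1)$ is uniformly sub-diagonal iff it is sub-diagonal and has absolutely continuous norm.*

For r.i. Banach spaces, (a) is a close relative of the result in [MS]. Part (b) removes the $\nabla_2$ hypothesis from the result on Lorentz spaces in [MPT, Appendix].

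*Proof.* (a) Sufficiency follows from Theorem 3. If no such $C$ exists, choose $\|f_n\|_X\le1$ with $m_X(f_n)\ge n(2\kappa)^n$, where $\kappa$ is the constant of $X$. Then $f=\sum(2\kappa)^{-n}|f_n|$ lies in $X$ by (1). Since $m_X$ is monotone, $m_X(f)=\infty$.

(b) Necessity is immediate. Conversely, let $f\in X$, and choose $t_k\uparrow\infty$ with $\|(|f|-t_k)_+\|_X\le2^{-k}$. As in de la Vallée-Poussin's theorem, put $\Phi(t)=t+\sum_k(t-t_k)_+$. Then $\Phi(t)/t\to\infty$ and $\Phi(|f|)\in X$.

Choose $A$ with $\Phi(|f|)\in L^A$ and $\|\cdot\|_X\le\|\cdot\|_A$. Put $B=A\circ\Phi$, so that $f\in L^B$. If $\|u\|_B\le1$, then $\|\Phi(|u|)\|_X\le1$, and hence
$$\|u\chi_S\|_X\le T\|\chi_S\|_X+T/\Phi(T)\qquad(T>0).$$
Let $|S|\to0$ and then $T\to\infty$. ∎

## 6. Almost everywhere convergence

The set of functions on which a sequence of operators converges a.e. is in general neither a lattice nor a normed space. Theorem 1 nevertheless applies to it.

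Let $\mu$ be a nonatomic probability measure. Let $T_j:L^1\to L^0$ be continuous linear maps such that $T_jf$ converges a.e. for every bounded $f$. Call an Orlicz space a *convergence space* if $T_jf$ converges a.e. for all its elements. Put $\mathcal Mf=\sup_j|T_jf|$ and
$$\omega_\varepsilon(r)=\sup_{|f|\le1,\ \|f\|_1\le r}\max\{\|f\|_1,(\mathcal Mf)^*(\varepsilon)\},\qquad0<\varepsilon<1.$$
Testing on such functions is familiar from the extrapolation arguments of Antonov and Arias-de-Reyna.

**Corollary 5.** *A largest convergence space exists iff $L[\omega_\varepsilon]$ is a convergence space for some $\varepsilon$, and that space is then the largest. Otherwise, any countably many convergence spaces are strictly contained in a single one.*

*Proof.* Let $Z$ be the set of $f\in L^1$ for which $T_jf$ converges a.e., with the F-norm
$$|f|_Z=\|f\|_1+\int\min(1,\mathcal Mf).$$
Suppose $\sum|f_k|_Z<\infty$. Then $f=\sum f_k$ converges in $L^1$, and $\sum\mathcal Mf_k<\infty$ a.e. Hence $T_jf=\sum_kT_jf_k$ a.e., with convergence uniform in $j$. It follows that $f\in Z$ and that the series converges in $Z$. Thus $Z$ is a function space containing $L^\infty$.

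The sets
$$U_\varepsilon=\{f\in Z:\max\{\|f\|_1,(\mathcal Mf)^*(\varepsilon)\}\le\varepsilon\}$$
form a base of neighbourhoods, and $\varphi_{U_\varepsilon}^+=\omega_\varepsilon/\varepsilon$. Shrinking $U$ shrinks $L[\varphi_U^+]$, so it suffices to test this base in Theorem 1. ∎

Let $S_n$ be the Fourier partial sums on the circle, and let $H$ be the conjugate function operator. We use two theorems of Lie.

- **(L1)** For bounded $f\neq0$,
$$\big\|\sup_j|S_{2^j}f|\big\|_{1,\infty}\le C\|f\|_1\log\log\big(e^e+\|f\|_\infty/\|f\|_1\big).$$
This is proved in [Li1] and stated in this form in [D, §1].
- **(L2)** The operator $\mathcal Cf=\sup_j|H(e^{-i2^j\cdot}f)|$ is not bounded from $L\log\log L$ to $L^{1,\infty}$ [Li2, §1.3].

Lie also showed that $L\log\log L\,\log\log\log\log L$ is the largest Lorentz space with the weak-type bound under a regularity restriction, and that it can be enlarged without that restriction [Li2]. We show that every Orlicz convergence space can be enlarged.

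**Corollary 6.** *There is no largest Orlicz space on which $S_{2^j}f$ converges almost everywhere.*

*Proof.* Suppose there is one. Corollary 5 applies by Carleson's theorem. By (L1), $\omega_\varepsilon(r)\le C_\varepsilon r\log\log(e^e+1/r)$, so $L\log\log L\subset L[\omega_\varepsilon]$ for every $\varepsilon$. Hence $\mathcal Mf=\sup_j|S_{2^j}f|$ is finite a.e. for every $f\in L\log\log L$.

We pass to the conjugate partial sums $\tilde S_n$ by the classical argument of Kuttner and Marcinkiewicz–Zygmund. Let $\sigma(x)$ be the supremum of the moduli of the Cesàro means of $\tilde S_nf(x)$. It is finite a.e., because the conjugate series of an integrable function is Cesàro summable a.e. [Z, Chs. III–IV]. We have
$$\tfrac12\big(S_nf(x-\alpha)-S_nf(x+\alpha)\big)=\sum_{k=1}^n\big(\tilde S_kf(x)-\tilde S_{k-1}f(x)\big)\sin k\alpha.$$
The first and second differences of $k\mapsto\sin k\alpha$ are bounded by $\alpha$ and $\alpha^2$. So for $1/n\le\alpha\le2/n$, two summations by parts show that the right side differs from $\tilde S_nf(x)\sin n\alpha$ by at most $4\sigma(x)$.

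Let $x$ be a density point of a set $\{\mathcal Mf\le N\}$. For large $n=2^j$, we can choose such an $\alpha$ with both $x\pm\alpha$ in that set. Since $\sin n\alpha\ge\sin1$, we conclude that $\sup_j|\tilde S_{2^j}f|<\infty$ a.e.

The multiplier identity
$$e^{inx}H(e^{-in\cdot}f)=Hf+iS_nf-\tilde S_nf-i\hat f(n)e^{inx}$$
now gives $\mathcal Cf<\infty$ a.e. for every $f\in L\log\log L$. By Banach's principle, $\mathcal C$ is continuous in measure on this Banach space.

Nikishin's theorem [W, III.H] states that a continuous sublinear operator from a Banach space into $L^0$ is of weak type $1$ on some set of positive measure. Thus there are a set $G$ with $|G|>0$ and a constant $C$ such that
$$|\{x\in G:\mathcal Cf(x)>\lambda\}|\le C\lambda^{-1}\|f\|_{L\log\log L}.$$
Since $\mathcal C$ commutes with translations, averaging over the translates of $f$ gives this bound on the whole circle. That contradicts (L2). ∎

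## 7. Deciding the alternative for the Laplace transform

Let $\mathcal Lf(t)=\int_0^\infty f(s)e^{-ts}ds$. Suppose $\int_0\tilde A(s)s^{-2}ds$ converges at zero. It is proved in [MPT, §5.2] that $L^A$ has a smallest Orlicz target for $\mathcal L$ iff $\mathcal L:L^A\to L^{B_A}$ is bounded, where
$$B_A(t)=t\Big/\int_0^{1/t}\tilde A(s)s^{-2}\,ds.$$
A closed-form boundedness condition is noted there to be missing. The following proposition supplies one. It applies to $B_A$, which is equivalent to a Young function.

**Proposition 7.** *The operator $\mathcal L:L^A(0,\infty)\to L^B(0,\infty)$ is bounded iff, for some $c>0$,*
$$\sum_{k\in\mathbb Z}\ \sup_{0<\theta\le1}\big(w_k(\theta)-\theta\big)_+<\infty,\qquad w_k(\theta)=\frac{B(c2^k)\tilde A(\theta2^{-k})}{\theta},\tag{5}$$
*with the convention $0\cdot\infty=0$.*

*Proof.* Put $Wf(t)=\int_0^{1/t}f^*$. The Hardy–Littlewood inequality gives $|\mathcal Lf|\le\mathcal Lf^*\le2Wf$. Also $\mathcal Lf^*\ge Wf/e$. So we may replace $\mathcal L$ by $W$.

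*Sufficiency.* Let $\Sigma$ be the sum in (5). Let $f=f^*$ with $\int A(4f)\le1/2$. For each $k$ with $2^k<\int f$, define $s_k$ by $\int_0^{s_k}f=2^k$. Choose positive $\theta_k\ge\int_{s_{k-1}}^{s_k}A(4f)$ with $\sum\theta_k\le1$.

Integrate Young's inequality $4fz\le A(4f)+\tilde A(z)$ over $(s_{k-1},s_k)$, with $z=\theta_k2^{-k}$. This gives $1/s_k\le\tilde A(\theta_k2^{-k})/\theta_k$. Since $\{Wf>2^k\}=(0,1/s_k)$,
$$\int B(cWf/2)\le\sum_k\frac{B(c2^k)}{s_k}\le\sum_kw_k(\theta_k)\le1+\Sigma.$$
Thus $W$ is bounded.

*Necessity.* Choose $c$ so that $\int A(|f|)\le1$ implies $\int B(4cWf)\le1$. Take finitely many $\theta_k>0$ with $\sum\theta_k\le1$. Discard the indices with $\tilde A(z_k)=0$, where $z_k=\theta_k2^{-k}$. For the others, choose $0<u_k<\tilde A(z_k)/\theta_k$.

Then $v_k=2^ku_k$ satisfies $v_kz_k<\tilde A(z_k)$, so $tz_k-A(t)>v_kz_k$ for some $t$. This forces $t>v_k$ and $A(t)/t<z_k$. By convexity, $A(v_k)\le v_kz_k=u_k\theta_k$.

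Hence $f=\max_kv_k\chi_{(0,1/u_k)}$ satisfies $\int A(f)\le1$, and $Wf\ge2^k$ on $(0,u_k)$. Convexity also gives
$$\sum_{2^k\le y}B(c2^k)\le2B(cy)\le\tfrac12B(4cy).$$
Taking $y=Wf(t)$ and integrating yields $\sum_kB(c2^k)u_k\le1/2$. Letting each $u_k$ increase to its upper bound, we get $\sum_kw_k(\theta_k)\le1/2$.

Now take any finite family $\theta_k\in(0,1]$. Start from singletons and merge groups until at most one has sum $\le1/2$. This produces at most $1+2\sum\theta_k$ groups, each with sum at most $1$. Applying the previous bound to each group gives $\sum_k(w_k(\theta_k)-\theta_k)\le1/2$. This proves (5). ∎
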